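\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\BiRic}{BiRic}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bE}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[2]

\title[Shen's conjecture and heat kernel entropy]{Shen's conjugate radius conjecture under a negative lower Ricci bound}
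\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shen conjectured that a complete noncompact $n$-manifold with scalar curvature at least $n(n-1)$ has conjugate radius less than $\pi$. We prove this in every dimension when $\Ric\ge-k$ with $k<4(n-1)/n$, and for every fixed $k$ in all sufficiently large dimensions. No assumption is made on volume growth or on the spectrum. The bound is $\pi\sqrt{1-\eps_k/n}$, which has the dependence on $n$ predicted by Gromov. The main step shows that a positive bottom of the spectrum improves Green's inequality. We also prove a bi-Ricci estimate in all dimensions $n\ge4$, which is asymptotically sharp for manifolds with two ends of infinite volume.
\end{abstract}
\maketitle

\section{Introduction}

All manifolds are connected, complete and without boundary, and have dimension $n\ge3$. The noncompact ones are called open. The conjugate radius $\conj(M)$ is the infimum of the lengths of geodesic segments with conjugate endpoints. We write $\lambda_0(M)$ for the bottom of the spectrum of $-\Delta$.

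Green \cite{Green} proved that a closed manifold with $\Scal\ge n(n-1)$ has $\conj(M)\le\pi$, with equality only in constant curvature one. For open manifolds with the same curvature bound, Shen \cite{Shen} conjectured that $\conj(M)<\pi$. Gromov \cite{Gromov} conjectured that the round cylinder is extremal, that is, $\conj(M)\le\pi\sqrt{1-2/n}$.

In dimension three, Shen's conjecture was proved by Ge and C.~Li \cite{GL}, and Gromov's by Liu \cite{Liu}. R.~Li \cite{RLi} obtained estimates under positive bi-Ricci curvature for $n\le5$, with the sharp constant for $n=4$. These arguments rest on properties of low-dimensional $\mu$-bubbles.

In general dimension one can localize Green's integral argument, at the price of a cutoff error. Shen \cite{Shen} obtained $\conj(M)\le\pi$ assuming a lower Ricci bound and subexponential volume growth. Ge and Zhang \cite{GZ} proved that
\begin{equation}\label{eq:GZ}
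 \conj(M)\ge\pi\quad\Longrightarrow\quad \inf\Scal\le n(n-1)+(n-1)\lambda_0(M).
\end{equation}
C.~Li \cite{CLi} proved Gromov's conjecture when $\Ric\ge0$. Each of these results reaches the value $\pi$ only when $\lambda_0(M)=0$. Our main theorem has no such restriction.

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0>0$, and for each $k\ge0$ a constant $\eps_k>0$, with the following property. Let $M^n$ be open with $\Scal\ge n(n-1)$ and $\Ric\ge-k$, where
\[
 k<\frac{4(n-1)}n\qquad\text{or}\qquad k\le c_0n^{1/4}.
\]
Then $\conj(M)\le\pi\sqrt{1-\eps_k/n}<\pi$.
\end{theorem}

For example, Shen's conjecture holds for all $n\ge5$ if $\Ric\ge-3$. By Green's theorem, a complete manifold satisfying the curvature hypotheses of Theorem~\ref{thm:main} and $\conj(M)\ge\pi$ is a spherical space form. We do not settle either conjecture in full: the Ricci hypothesis is needed in our proof, and our $\eps_k$ is much smaller than Gromov's constant $2$.

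The main step reverses the sign of the spectral term in \eqref{eq:GZ}.

\begin{theorem}\label{thm:spectral}
Suppose that $\conj(M)\ge\pi$ and $\Ric\ge-k$.
\begin{enumerate}
\item[(a)] If $0<k<4(n-1)/n$, then
$\displaystyle\inf\Scal\le n(n-1)-\Bigl(\frac{4(n-1)}k-n\Bigr)\lambda_0(M)$.
\item[(b)] If $1\le k\le c_0n^{1/4}$, then
$\displaystyle\inf\Scal\le n(n-1)-\frac{n-1}{2k}\,\lambda_0(M)$.
\end{enumerate}
\end{theorem}

The integral method also removes the dimension restriction for bi-Ricci curvature, at the cost of a spectral term. For orthonormal $v,w$, put $\BiRic(v,w)=\Ric(v,v)+\Ric(w,w)-\sec(v\wedge w)$. Let $\mu_1(M)$ be the bottom of the spectrum of the Hodge Laplacian on $L^2$ one-forms. The next result needs no Ricci bound.

\begin{theorem}\label{thm:biric}
If $n\ge4$ and $\BiRic\ge b>\mu_1(M)$, then
\[
 \conj(M)^2\le\Bigl(n-2+\frac n{n+2}\Bigr)\frac{\pi^2}{b-\mu_1(M)}.
\]
One has $\mu_1(M)\le\lambda_0(M)$ if $M$ has infinite volume, and $\mu_1(M)=0$ if $M$ has at least two ends of infinite volume.
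\end{theorem}

The cylinder shows that the factor in parentheses cannot be lowered below $n-2$.

To prove Theorem~\ref{thm:spectral}, we weight Green's average by the heat kernel. The cutoff error is then proportional to the rate of entropy production. The same rate is bounded by the trace of a tensor $Q$ that solves a Riccati heat equation and detects directions of nonpositive average Ricci curvature. Omitting these directions from the index form gains more than the cutoff loses.

C.~Li \cite{CLi} omitted one direction from Green's average using vector fields of small energy. The entropy of Brownian motion and its comparison with $4\lambda_0$ go back to Kaimanovich \cite{Kai} and Ledrappier \cite{Led}, and the heat flow identities below belong to the Bakry--\'Emery calculus \cite{BGL}. Ge \cite{Ge} and Kong and Zhu \cite{KZ} use the heat kernel to study volume growth under positive scalar curvature and $\Ric\ge0$.

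\section{An averaged index inequality}

We use $\Delta=\tr\nabla^2$, identify symmetric two-tensors with endomorphisms, and use Hilbert--Schmidt norms. For $v\in T_xM$, let $R_v=R(\cdot,v)v$. For $v$ in the unit tangent bundle $SM$, let $\Pi_v$ be the orthogonal projection onto $v^\perp$. Liouville measure is normalized so that the fibers of $SM$ have mass one. A prime denotes covariant differentiation along the geodesic flow.

\begin{lemma}\label{lem:index}
Suppose that $\conj(M)\ge\pi$. Let $\Phi(\tau,v):T_xM\to v^\perp$ be a compactly supported Lipschitz field of linear maps on $[-\frac\pi2,\frac\pi2]\times SM$, and put $D\Phi=\partial_\tau\Phi+\Phi'$. Then
\begin{equation}\label{eq:index}
 \int_{-\pi/2}^{\pi/2}\cos^2\tau\int_{SM}\Bigl(|D\Phi|^2+|\Phi|^2-\tr(\Phi^*R_v\Phi)\Bigr)\,d\tau\ge0.
\end{equation}
In particular, every compactly supported Lipschitz symmetric tensor $A$ on $M$ satisfies
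\begin{equation}\label{eq:green}
 \int_M\langle\Ric,A^2\rangle\le\int_M\bigl((n-1)|A|^2+|\nabla A|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The index form of every unit-speed geodesic $\gamma:[-\frac\pi2,\frac\pi2]\to M$ is nonnegative. Apply it to the fields $\cos\tau\,\Phi(\tau,\dot\gamma(\tau))E_i$, where $E_i$ is a parallel orthonormal frame, and sum over $i$. Integration by parts gives
\[
 \int|(\cos\tau\,Y)'|^2\,d\tau=\int\cos^2\tau\,\bigl(|Y'|^2+|Y|^2\bigr)\,d\tau
\]
for any field $Y$ along $\gamma$. Integrating over $\dot\gamma(0)\in SM$ and using the invariance of Liouville measure gives \eqref{eq:index}.

For \eqref{eq:green}, take $\Phi=\Pi_vA$. The fiber averages of $R_v$ and $\Pi_v$ are $\Ric/n$ and $\frac{n-1}n\Id$, and $|\Phi'|\le|\nabla_vA|$.
\end{proof}

If $\Ric\ge-k$, every positive solution $u$ of the heat equation on $M\times(0,\infty)$ satisfies the Li--Yau inequality \cite{LY}
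\begin{equation}\label{eq:LY}
 |\nabla\log u|^2-2\partial_t\log u\le 3nk+\frac{2n}t.
\end{equation}
We use it first to treat open manifolds with small $\lambda_0$.

\begin{proposition}\label{prop:gap}
For every $k\ge0$ there is $\delta_k>0$, independent of $n$, such that an open manifold with $\conj(M)\ge\pi$, $\Ric\ge-k$ and $\lambda_0(M)<\delta_k$ satisfies $\inf\Scal\le n(n-1)-\delta_kn$.
\end{proposition}

\begin{proof}
Since $M$ is open, there is a positive solution of $\Delta\psi=n\psi$. Indeed, solve with constant positive boundary values on an exhaustion, normalize at a point, and apply Harnack's inequality. Set $L=2+3k$. Applying \eqref{eq:LY} to $e^{nt}\psi$ and letting $t\to\infty$ gives $|\nabla\log\psi|^2\le Ln$. Put
\[
 Y=\frac{\nabla\log\psi}{\sqrt{Ln}},\qquad w=|Y|^2\le1,\qquad\text{so that}\quad \dive Y=\sqrt{Ln}\,(L^{-1}-w).
\]
Fix an even integer $q\ge6L$ and let $X=w^{q/2}Y$. Take $\phi\in C_c^\infty(M)$ with $\int\phi^2=1$ and $\delta:=\|\nabla\phi\|_2\le1/(2L)$. Define
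\[
 N=\int\phi^2|X|^2=\int\phi^2w^{q+1},\qquad G=\int\phi^2w^q|\nabla Y|^2.
\]
The formula for $\dive Y$ gives $\int\phi^2w\ge L^{-1}-\delta$. By Jensen's inequality, $N\ge(2L)^{-q-1}$.

Bochner's formula reads $\frac12\Delta w=|\nabla Y|^2+\Ric(Y,Y)-\sqrt{Ln}\,Y(w)$. Multiply by $\phi^2w^q$ and integrate. Since $|\nabla w|\le2|\nabla Y|$,
\begin{align*}
 G+\int\phi^2\Ric(X,X)
 &=-\frac{\sqrt{Ln}}{q+1}\int w^{q+1}\dive(\phi^2Y)-\frac12\int\langle\nabla w,\nabla(\phi^2w^q)\rangle\\
 &\le\frac{nN}6+\frac{n\delta}3+\frac G2+2\delta^2.
\end{align*}
Hence
\begin{equation}\label{eq:RicX}
 \int\phi^2\Ric(X,X)\le-\frac G2+\frac{nN}6+n\delta.
\end{equation}

Apply \eqref{eq:green} to $A=\phi(\Id-\eta X\otimes X)$, where $\eta=1/(8(q+1)^2)$. We have $|X|\le1$ and $|\nabla X|\le(q+1)w^{q/2}|\nabla Y|$, so $\int|\nabla A|^2\le2n\delta^2+\eta G$. Therefore
\[
 \inf\Scal-2\eta\int\phi^2\Ric(X,X)-k\eta^2N
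 \le(n-1)(n-2\eta N+\eta^2N)+2n\delta^2+\eta G.
\]
Insert \eqref{eq:RicX}, and use $2(n-1)\ge4n/3$ and $\eta(n-1+k)\le n/3$. This gives
\[
 \inf\Scal\le n(n-1)-n\Bigl(\frac\eta2(2L)^{-q-1}-3\delta\Bigr).
\]
The numbers $L,q,\eta$ depend only on $k$, and $\delta^2$ can be taken arbitrarily close to $\lambda_0(M)$.
\end{proof}

\section{Entropy and a Riccati heat flow}

In this section we assume only that $\Ric\ge-k$ with $k>0$. We recall some standard consequences \cite{BGL,SY}. The heat semigroup $P_t=e^{t\Delta}$ satisfies $P_t1=1$ and $|\nabla P_tf|\le e^{kt}\sup|\nabla f|$. There is a smooth proper function $r\ge1$ with $|\nabla r|$ and $|\Delta r|$ bounded. For bounded smooth $f\ge0$ that is not identically zero,
\begin{equation}\label{eq:entropy-identity}
 P_T(f\log f)-P_Tf\log P_Tf=\int_0^TP_s\Bigl(\frac{|\nabla P_{T-s}f|^2}{P_{T-s}f}\Bigr)\,ds.
\end{equation}
This identity follows from It\^o's formula applied to $f+\delta$, on letting $\delta\downarrow0$.

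Fix $o\in M$ and let $p_s=p_s(o,\cdot)$ be the heat kernel. Each $p_s$ is a bounded probability density, and its Fisher information satisfies
\begin{equation}\label{eq:fisher}
 \cI(s):=\int_M\frac{|\nabla p_s|^2}{p_s}\ge4\lambda_0(M).
\end{equation}
For a time-dependent symmetric tensor $S$, define
\[
 \cL S=\partial_tS-\Delta S+\Ric\circ S+S\circ\Ric+2S^2.
\]

\begin{lemma}\label{lem:comparison}
Let $S_1,S_2\ge0$ be smooth and bounded on $M\times[0,T]$. If $\cL S_1\le0\le\cL S_2$ and $S_1(0)\le S_2(0)$, then $S_1\le S_2$.
\end{lemma}

\begin{proof}
The difference $S=S_1-S_2$ satisfies $(\partial_t-\Delta)S\le-(VS+SV)$, where $V=\Ric+S_1+S_2\ge-k$. Put $\zeta=\delta e^{at}r$, with $\delta>0$ and $a>2k+\sup|\Delta r|$. If $S<\zeta\Id$ fails, properness of $r$ gives a first time, a point and a unit vector $e$ with $Se=\zeta e$. There,
\[
 0\le\bigl((\partial_t-\Delta)(S-\zeta\Id)\bigr)(e,e)\le(2k-a+\sup|\Delta r|)\zeta<0,
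\]
which is impossible. Let $\delta\downarrow0$.
\end{proof}

\begin{proposition}\label{prop:Q}
There is a smooth bounded solution $Q\ge0$ of $\cL Q=0$ on $M\times[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] One has $\partial_tQ\le0$ and $Q(t)\le y(t)\Id$, where $y(t)$ decreases to $k$.
\item[(ii)] There is a constant $C_M$ such that, for all $T\ge1$,
\begin{equation}\label{eq:entropy}
 \int_1^T\cI(s)\,ds\le\int_0^T\!\!\int_Mp_s\tr Q(T-s)\,ds+C_M.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Take a maximal $1$-separated set $\{x_i\}$. Choose smooth functions $\zeta_i$ supported in $B(x_i,2)$, equal to one on $B(x_i,1)$, with $|\nabla\zeta_i|\le2$. By Bishop--Gromov comparison, the balls $B(x_i,2)$ have multiplicity at most some $N_0$ and volume at most some $V_0$. The partition of unity $f_i=\zeta_i^2/\sum_j\zeta_j^2$ satisfies
\[
 \sum_{i:f_i>0}\frac{|\nabla f_i|^2}{f_i}\le16N_0,\qquad
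 \sum_if_i\log f_i\ge-\log N_0,\qquad \int f_i\le V_0.
\]

Let $\Lambda=16N_0+k$, and let $y$ solve $\dot y=2ky-2y^2$ with $y(0)=\Lambda$. Then $\cL(y\Id)\ge0$. On each domain of a smooth compact exhaustion, solve $\cL Q=0$ with zero boundary values and with a cutoff of $\Lambda\Id$ as initial value. On a compact domain the comparison argument needs no sign condition on $S_1,S_2$. The solutions therefore satisfy $0\le Q\le y\Id$ and exist for all time. Interior estimates give a smooth limit $Q$ with $Q(0)=\Lambda\Id$. Since $Q(h)\le Q(0)$, Lemma~\ref{lem:comparison} gives $Q(t+h)\le Q(t)$. This proves (i).

If $u>0$ solves the heat equation, put $F_u=du\otimes du/u$ and $H_u=\nabla^2\log u$. From $(\partial_t-\Delta)du=-\Ric(du)$ one obtains
\begin{equation}\label{eq:Fu}
 (\partial_t-\Delta)F_u+\Ric\circ F_u+F_u\circ\Ric=-2uH_u^2.
\end{equation}
Suppose that finitely many such solutions $u_i$ have sum one, and let $F=\sum F_{u_i}$. Then $\sum u_iH_{u_i}=-F$, and so
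\[
 \cL F=-2\sum_iu_i(H_{u_i}+F)^2\le0.
\]
Apply this with initial values $(f+\delta)/(1+(j+1)\delta)$, where $f$ runs through $f_1,\dots,f_j$ and $\sum_{i>j}f_i$. The resulting $F$ is bounded on finite time intervals, and $F(0)\le\Lambda\Id$ by Cauchy--Schwarz. Lemma~\ref{lem:comparison} gives $F\le Q$. Letting $\delta\downarrow0$ and then $j\to\infty$, we find
\[
 \sum_i\frac{|\nabla P_tf_i|^2}{P_tf_i}\le\tr Q(t).
\]

Put $a_i=P_Tf_i(o)=\int f_ip_T$. Summing \eqref{eq:entropy-identity} over the $f_i$ at the point $o$ gives
\[
 -\sum_ia_i\log a_i\le\log N_0+\int_0^T\!\!\int_Mp_s\tr Q(T-s)\,ds.
\]
Jensen's inequality gives $-\int f_ip_T\log p_T\le a_i\log(V_0/a_i)$. Hence
\[
 \Ent(p_T):=-\int p_T\log p_T\le\log V_0-\sum_ia_i\log a_i.
\]
As $p_T$ is bounded, this also shows that $p_T\log p_T$ is integrable. Finally, integrate \eqref{eq:entropy-identity} over $M$, with $f=p_1$ and time $T-1$. The result is $\int_1^T\cI=\Ent(p_T)-\Ent(p_1)$, and (ii) follows.
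\end{proof}

We shall use smooth compactly supported cutoffs $\chi=\chi_0(r/R)$ that increase to one as $R\to\infty$. Both $|\nabla\chi|$ and $|\Delta\chi^2|$ tend to zero uniformly. Let $\rho_s$ be a positive solution of the heat equation with unit mass and integrable Fisher information on $[s_0,s_1]$. For every bounded smooth function $U$,
\begin{equation}\label{eq:telescope}
 \limsup_{R\to\infty}\int_{s_0}^{s_1}\!\!\int_M\chi^2\rho_s\,(\partial_s+\Delta)U\,ds\le2\sup|U|.
\end{equation}
Indeed, integration by parts leaves the two terms at $s_0,s_1$ and the integral of $U(\rho\Delta\chi^2+2\langle\nabla\rho,\nabla\chi^2\rangle)$, which tends to zero.

\section{Scalar curvature and the bottom of the spectrum}

Assume now that $\conj(M)\ge\pi$ and $\Ric\ge-k$, and let $\sigma$ be a lower bound for $\Scal$. Given $\kappa>k$, choose $t_0$ with $y(t_0)<\kappa$. For large $T$ and $1\le s\le T-t_0$, set
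\[
 B=\kappa^{-1}Q(T-s),\qquad A=(\Id-B)^{1/2}.
\]
These tensors are smooth, and
\begin{equation}\label{eq:B}
 0\le B<\Id,\qquad \partial_sB\ge0,\qquad
 (\partial_s+\Delta)B=\Ric\circ B+B\circ\Ric+2\kappa B^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}(a)]
Take $k<\kappa<4(n-1)/n$. Apply \eqref{eq:green} to $\phi A$ with $\phi\in C_c^\infty(M)$. Since $|A|^2=n-\tr B$, integrating the mixed term by parts gives
\begin{equation}\label{eq:weighted}
 \int\phi^2\bigl(\sigma-n(n-1)+(n-1)\tr B\bigr)
 \le n\int|\nabla\phi|^2+\int\phi^2\Bigl(\langle\Ric,B\rangle+|\nabla A|^2+\frac12\Delta\tr B\Bigr).
\end{equation}
We claim that the last parenthesis is at most $(\partial_s+\Delta)U$ for a function $U$ bounded in terms of $n$.

Define $\Psi$ on $[0,1)$ by $\Psi(0)=0$ and $\Psi'(b)=\frac12-\frac14\log(1-b)$. It is bounded. At a given point choose an orthonormal eigenbasis of $B$, with eigenvalues $b_i$. The chain rule for trace functions and \eqref{eq:B} give
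\[
 (\partial_s+\Delta)\tr\Psi(B)
 =\sum_i2b_i\Psi'(b_i)(\Ric_{ii}+\kappa b_i)
 +\sum_{i,j,l}\frac{\Psi'(b_i)-\Psi'(b_j)}{b_i-b_j}(\nabla_lB_{ij})^2,
\]
where the quotient means $\Psi''(b_i)$ if $b_i=b_j$.

We have $\Ric_{ii}+\kappa b_i\ge-\kappa(1-b_i)$ and $-(1-b)\log(1-b)\le b$. Thus the first sum is at least $\langle\Ric,B\rangle+\frac\kappa2|B|^2$. With $\alpha_i=\sqrt{1-b_i}$, the inequality between the logarithmic and arithmetic means gives
\[
 \frac{\Psi'(b_i)-\Psi'(b_j)}{b_i-b_j}
 =\frac{\log\alpha_i-\log\alpha_j}{2(\alpha_i^2-\alpha_j^2)}\ge\frac1{(\alpha_i+\alpha_j)^2}.
\]
Since $\nabla_lB_{ij}=-(\alpha_i+\alpha_j)\nabla_lA_{ij}$, the second sum is at least $|\nabla A|^2$. As $\partial_s\tr B\ge0$, the claim holds with $U=\tr\Psi(B)+\frac12\tr B$.

Take $\phi=\chi\sqrt{p_s}$ in \eqref{eq:weighted}, integrate over $1\le s\le T-t_0$, and let $R\to\infty$. By \eqref{eq:telescope}, \eqref{eq:entropy} and the boundedness of $Q$,
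\[
 \bigl(\sigma-n(n-1)\bigr)T+\Bigl(\frac{n-1}\kappa-\frac n4\Bigr)\int_1^{T-t_0}\cI(s)\,ds\le O(1)
\]
as $T\to\infty$. The coefficient of the integral is positive. Use \eqref{eq:fisher}, divide by $T$, and let $T\to\infty$ and then $\kappa\downarrow k$.
\end{proof}

The restriction on $k$ in part (a) comes from the error $n\cI/4$. For part (b) we let the distribution of velocities vary along each segment. This cancels the first derivative of the weight and removes the factor $n$.

\begin{proof}[Proof of Theorem~\ref{thm:spectral}(b)]
We may assume $c_0\le1$. It suffices to treat lower bounds $\sigma\le n^2$, since the conclusion then excludes $\sigma=n^2$. Take $\kappa=4k$ and $y(t_0)\le2k$, so that $B\le\frac12\Id$ and $|\nabla A|\le|\nabla B|$. The letter $C$ denotes absolute constants.

\emph{The weight.} For $0<\theta<1$, put
\[
 \rho_s=\theta\int_0^\infty e^{-\theta t}p_{s+t}\,dt,\qquad
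 \xi=\nabla\log\rho,\qquad m=\partial_s\log\rho=\dive\xi+|\xi|^2.
\]
Then $\rho$ solves the heat equation and $\partial_s\rho=\theta(\rho-p)$. Hence $m\le\theta$ and $\int\rho|m|\le2\theta$. For $s\ge1$, inequality \eqref{eq:LY} gives
\begin{equation}\label{eq:pointwise}
 |\xi|^2\le6nk,\qquad |m|\le3nk,\qquad\int\rho m^2\le6nk\theta.
\end{equation}
Write $\cM[f]=T^{-1}\int_1^{T-t_0}\int_M\rho_sf\,ds$. As $T\to\infty$ with $\theta$ fixed,
\begin{equation}\label{eq:averages}
\begin{aligned}
 \cM[\langle\Ric,B\rangle]&\le o(1),&
 \cM[|\nabla B|^2]&\le k\,\cM[\tr B]+o(1),\\
 \cM[|\nabla\xi|^2]&\le k\,\cM[|\xi|^2]+o(1),\qquad&
 \cM[|\xi|^2]&\le4k\,\cM[\tr B]+o(1).
\end{aligned}
\end{equation}
The first two estimates follow from \eqref{eq:telescope}, because \eqref{eq:B} implies
\[
 (\partial_s+\Delta)\tr B\ge2\langle\Ric,B\rangle,\qquad
 (\partial_s+\Delta)|B|^2\ge2|\nabla B|^2-2k\tr B.
\]
The third follows by integrating the trace of \eqref{eq:Fu}, with $u=\rho$, against $\chi^2$. In these three cases the integrands are bounded below, so the argument also proves integrability. For the fourth, apply \eqref{eq:entropy} with $T+t$ in place of $T$. Discarding the end intervals costs $O(1+t)$. Then average against $\theta e^{-\theta t}dt$ and use the convexity of Fisher information.

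\emph{The velocities.} For $a\in\mathbb R^n$, the average of $e^{\langle a,v\rangle}$ over the unit sphere is $Z(|a|^2)$, where
\[
 Z(t)=\sum_{j\ge0}\frac{t^j}{2^jj!\,n(n+2)\cdots(n+2j-2)}.
\]
Termwise comparison shows that $z_j=Z^{(j)}(|a|^2)/Z(|a|^2)$ satisfies $0\le z_j\le(2n)^{-j}$. Let $\bE$ denote the fiber average with respect to the probability density $h(v)=e^{\langle a,v\rangle}/Z(|a|^2)$. Differentiating in $a$, we obtain for every trace-free symmetric $S$
\begin{align*}
 \bE[v\otimes v]&=2z_1\Id+4z_2\,a\otimes a,\\
 \bE[S(v,v)^2]&=8z_2|S|^2+32z_3|Sa|^2+16z_4S(a,a)^2.
\end{align*}
We take $a=-\tau\xi$ with $|\tau|\le\pi/2$, and set $\beta=4\tau^2z_2$. Taking the trace of the first formula gives $2nz_1=1-\beta|\xi|^2$. With \eqref{eq:pointwise}, it follows that
\begin{equation}\label{eq:moments}
\begin{gathered}
 n\bE[v\otimes v]=(1-\beta|\xi|^2)\Id+n\beta\,\xi\otimes\xi\le Ck\Id,\qquad
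 n^2\bE[S(v,v)^2]\le Ck^2|S|^2,\\
 0\le\beta\le Cn^{-2},\qquad \beta|\xi|^2\le1,\qquad |\nabla\beta|\le Cn^{-3}|\xi||\nabla\xi|.
\end{gathered}
\end{equation}

\emph{The index form.} For each $s$, apply \eqref{eq:index} to $\Phi=\chi\sqrt{\rho h}\,\Pi_vA$. The terms without derivatives satisfy
\begin{align}
 n\bE\bigl[\tr(AR_vA)\bigr]
 &=(1-\beta|\xi|^2)\bigl(\Scal-\langle\Ric,B\rangle\bigr)+n\beta\bigl(\Ric(\xi,\xi)-\langle R_\xi,B\rangle\bigr)\notag\\
 &\ge\sigma-\langle\Ric,B\rangle-n\beta\langle R_\xi,B\rangle-C|\xi|^2,\label{eq:curv}\\
 n\bE\bigl[|\Pi_vA|^2\bigr]&\le n(n-1)-(n-1)\tr B+C|\xi|^2.\label{eq:mass}
\end{align}
Here we used $\sigma\le n^2$ and $\Ric\ge-k$.

In $D\log(\rho h)$, the derivative $\langle\xi,v\rangle$ of $\log\rho$ cancels against the $\tau$-derivative of $\langle a,v\rangle$. If $S$ is the trace-free part of $\nabla\xi$, then
\begin{align*}
 D\log(\rho h)
 &=-\tau\nabla\xi(v,v)-2\tau z_1|\xi|^2-2\tau^2z_1\nabla\xi(\xi,v)\\
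 &=-\tau S(v,v)-\frac\tau n\bigl(m-\beta|\xi|^4\bigr)-2\tau^2z_1\nabla\xi(\xi,v).
\end{align*}
Moreover, $\beta^2|\xi|^8\le Ck^3n^{-1}|\xi|^2\le C|\xi|^2$. Set
\[
 \mathcal E=|\xi|^2+k^2|\nabla\xi|^2+k|\nabla B|^2+m^2.
\]
Then \eqref{eq:pointwise} and \eqref{eq:moments} give
\begin{equation}\label{eq:derivative}
 n\bE\Bigl[\bigl|\tfrac12D\log(\rho h)\,A+\nabla_vA\bigr|^2\Bigr]
 \le\frac{n^2}2\bE\bigl[(D\log(\rho h))^2\bigr]+2n\bE\bigl[|\nabla_vA|^2\bigr]\le C\mathcal E.
\end{equation}

It remains to estimate the sectional curvature term in \eqref{eq:curv}. The Ricci identity gives
$\langle R_\xi,B\rangle=B^{ij}\xi^l(\nabla_i\nabla_l-\nabla_l\nabla_i)\xi_j$.
With $W=\chi^2\rho\,n\beta$, integration by parts yields
\[
 \int W\langle R_\xi,B\rangle
 =\int\nabla_l(WB^{ij}\xi^l)\nabla_i\xi_j-\int\nabla_i(WB^{ij}\xi^l)\nabla_l\xi_j.
\]
Recall that $\dive(\rho\xi)=\rho m$ and $0\le B\le\Id$. Apart from terms containing $\nabla\chi$, the integrand on the right is bounded by
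\begin{equation}\label{eq:sectional}
 C\chi^2\rho\,|\nabla\xi|\Bigl(\frac{|\xi|^2+|\nabla\xi|}n+\frac{|m|+|\xi||\nabla B|}{\sqrt n}+\frac{|\xi|^2|\nabla\xi|}{n^{3/2}}\Bigr)\le C\chi^2\rho\,\mathcal E.
\end{equation}

Insert \eqref{eq:curv}--\eqref{eq:sectional} in \eqref{eq:index} and integrate in $s$. The terms containing $\nabla\chi$ tend to zero as $R\to\infty$, since $\xi$ is bounded and $\rho\mathcal E$ is integrable. By \eqref{eq:pointwise} and \eqref{eq:averages},
\[
 \sigma-n(n-1)+(n-1)\cM[\tr B]\le C\cM[\mathcal E]+o(1)\le Ck^4\cM[\tr B]+Cnk\theta+o(1).
\]
Choose $c_0$ so small that $k\le c_0n^{1/4}$ implies $Ck^4\le(n-1)/2$. Since $\int\rho|\xi|^2\ge4\lambda_0(M)$, the last estimate in \eqref{eq:averages} gives $\cM[\tr B]\ge\lambda_0(M)/k-o(1)$. Let $T\to\infty$ and then $\theta\downarrow0$.
\end{proof}

\section{Conjugate radius bounds and examples}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
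The value $k=1$ is allowed for every $n$, so we may assume $k\ge1$. For fixed $k$, the coefficients of $\lambda_0$ in Theorem~\ref{thm:spectral}, divided by $n$, increase with $n$. They are therefore at least some $c_k>0$ in all dimensions where the corresponding part applies. Put $\eps_k=\delta_k\min\{1,c_k\}$.

Let $a=\min\{\conj(M),\pi\}$, which we may assume is positive. The metric $(\pi/a)^2g$ has conjugate radius at least $\pi$, Ricci curvature at least $-k$, and scalar curvature at least $n(n-1)a^2/\pi^2$. Apply Proposition~\ref{prop:gap} if the bottom of its spectrum is less than $\delta_k$, and Theorem~\ref{thm:spectral} otherwise. In both cases,
\[
 n(n-1)\frac{a^2}{\pi^2}\le n(n-1)-\eps_kn.
\]
Thus $a\le\pi\sqrt{1-\eps_k/n}<\pi$, and so $a=\conj(M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biric}]
By scaling, it suffices to show that $\conj(M)\ge\pi$ implies
\begin{equation}\label{eq:biric}
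 b\le n-2+\frac n{n+2}+\mu_1(M).
\end{equation}
Let $X$ be a smooth compactly supported vector field with $\int|X|^2=1$, identified with a one-form. Put $G=\int|\nabla X|^2$. By Bochner's formula,
\[
 H:=\int\bigl(|dX|^2+(\dive X)^2\bigr)=G+\int\Ric(X,X).
\]
On $SM$, set $Y=\Pi_vX$ and $\Phi=|Y|\Pi_v-Y\otimes Y/|Y|$, extended by zero where $Y=0$. The field $\Phi$ is Lipschitz, and $|\Phi|^2=(n-2)|Y|^2$. With $e=Y/|Y|$,
\[
 |\Phi'|^2=(n-2)(|Y|')^2+2|Y|^2|e'|^2\le(n-2)|Y'|^2.
\]
The curvature hypothesis gives $b|Y|^2\le\Ric(Y,Y)+\tr(\Phi R_v\Phi)$. Hence Lemma~\ref{lem:index} yields
\begin{equation}\label{eq:Y}
 (b-n+2)\frac{n-1}n\le\int_{SM}\bigl(\Ric(Y,Y)+(n-2)|Y'|^2\bigr).
\end{equation}
The fourth moments of the unit sphere give
\begin{align*}
 n(n+2)\int_{SM}\Ric(Y,Y)&=(n^2-2)(H-G)+\int_M\Scal|X|^2,\\
 n(n+2)\int_{SM}|Y'|^2&=nG+\int_M\bigl(|dX|^2-(\dive X)^2\bigr)\le nG+H.
\end{align*}
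Also, \eqref{eq:green} with $A=|X|\Id$ gives $\int\Scal|X|^2\le n(n-1)+nG$. Substitution in \eqref{eq:Y} shows that
\[
 (n-1)(n+2)(b-n+2)\le n(n-1)+(n^2+n-4)H-(n-2)G.
\]
Since $n^2+n-4<(n-1)(n+2)$, taking the infimum of $H$ proves \eqref{eq:biric}.

The differential intertwines the Laplacians on functions and one-forms. Hence $-\Delta$ has no spectrum in $(0,\mu_1)$. If the volume is infinite, zero is not an eigenvalue, and so $\lambda_0\ge\mu_1$.

Finally, suppose that $M$ has two ends of infinite volume and that $\mu_1>0$. Choose a smooth function $f$, locally constant outside a compact set, with different values on these two ends. Solve $(dd^*+d^*d)\omega=df$ in $L^2$. The form $d^*d\omega$ is orthogonal to both $df$ and $dd^*\omega$, so it vanishes. Thus $f-d^*\omega$ is constant. This is impossible because $d^*\omega\in L^2$.
\end{proof}

\begin{remark}
Let $\mathbb H^j$, $2\le j\le n-2$, be hyperbolic space scaled so that $\Ric=-k$. For small $r$, the product $\mathbb S^{n-j}(r)\times\mathbb H^j$ has $\Scal\ge n(n-1)$ and $\lambda_0=(j-1)k/4$. Thus Theorem~\ref{thm:main} applies to manifolds with $\lambda_0>0$. For $k>4$ and large $n$, it applies to manifolds with $\lambda_0>n$, for which \eqref{eq:GZ} gives no finite bound on the conjugate radius.
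\end{remark}

\begin{remark}
The round cylinder with $\Scal=n(n-1)$ has conjugate radius $\pi\sqrt{1-2/n}$, so the order $1/n$ in Theorem~\ref{thm:main} is optimal. The unit cylinder has $\min\BiRic=n-2$, conjugate radius $\pi$ and $\mu_1=0$. The bound on the radius in Theorem~\ref{thm:biric} therefore exceeds the optimal one by a factor of at most $1+O(1/n)$ when $\mu_1=0$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{Ge} J.~Ge, \emph{Heat kernel geometry and Gromov's volume growth conjecture}, arXiv:2608.13553.
\bibitem{GL} J.~Ge and C.~Li, \emph{A conjugate radius bound for open three-manifolds}, arXiv:2610.09773.
\bibitem{GZ} J.~Ge and S.~Zhang, \emph{Conjugate radius of open manifolds}, arXiv:2605.28379.
\bibitem{Green} L.~W.~Green, \emph{Auf Wiedersehensfl\"achen}, Ann. of Math. (2) \textbf{78} (1963), 289--299.
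\bibitem{Gromov} M.~Gromov, \emph{Scalar curvature, injectivity radius and immersions with small second fundamental forms}, arXiv:2203.14013.
\bibitem{Kai} V.~A.~Kaimanovich, \emph{Brownian motion and harmonic functions on covering manifolds. An entropy approach}, Soviet Math. Dokl. \textbf{33} (1986), 812--816.
\bibitem{KZ} B.~Kong and X.~Zhu, \emph{Positive scalar curvature and volume growth}, arXiv:2608.14438.
\bibitem{Led} F.~Ledrappier, \emph{Harmonic measures and Bowen--Margulis measures}, Israel J. Math. \textbf{71} (1990), 275--287.
\bibitem{CLi} C.~Li, \emph{Gromov's conjecture of conjugate radius bound under nonnegative Ricci curvature}, arXiv:2612.16340.
\bibitem{LY} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.
\bibitem{RLi} R.~Li, \emph{A sharp conjugate radius bound for open four-manifolds with positive bi-Ricci curvature}, arXiv:2611.29593.
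\bibitem{Liu} D.~Liu, \emph{The sharp conjugate radius bound at infinity for open three-manifolds}, arXiv:2612.43841.
\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{Lectures on Differential Geometry}, International Press, 1994.
\bibitem{Shen} Z.~Shen, \emph{Conjugate radius and positive scalar curvature}, Math. Z. \textbf{238} (2001), 431--439.
\end{thebibliography}

\end{document}
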